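\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\CH{\mathcal{H}}
\def\CB{\mathcal{B}}
\def\CO{\mathcal{O}}
\def\CV{\mathcal{V}}
\def\HH{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\bs{\backslash}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel transform]
{A short proof of the image theorem for the heat kernel transform on
Heisenberg nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"otz, Thangavelu and Xu proved that the heat kernel transform on the
standard Heisenberg nilmanifold $M$ maps $L^2(M)$ onto a direct sum of
weighted Bergman spaces. We give an elementary proof, in which isometry and
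surjectivity both follow from the mean value property of holomorphic
functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete analytic Riemannian manifold with Laplacian $\Delta$,
and let $t>0$. Suppose that the functions $e^{t\Delta}f$, $f\in L^2(M)$,
continue holomorphically to a complexification $M_\C$. The resulting map
$$T_t: L^2(M)\to \CO(M_\C)$$
is the heat kernel transform, and one asks for its image. The answer is known,
among other cases, for
\begin{itemize}
\item Euclidean space \cite{B};
\item compact Lie groups \cite{H} and compact symmetric spaces \cite{S};
\item the Heisenberg group $\HH$ \cite{KTX1};
\item the quotient of $\HH$ by its standard lattice $\Gamma$ \cite{KTX2}.
\end{itemize}

This paper concerns the last case. Kr\"otz, Thangavelu and Xu show that $T_t$
maps each Fourier mode of the center of $\HH$ onto a weighted Bergman space
\cite[Theorem 4.7]{KTX2}. They deduce that $\im T_t$ is a sum of three Bergman
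spaces, of which two have weights that change sign. Their proof of isometry
rests on the corresponding theorem for twisted Bergman spaces in \cite{KTX1}.
For surjectivity they split each mode under a finite group, identify the heat
flow on each piece with the Hermite semigroup through a Weil--Brezin transform
and Mehler's formula, and apply Byun's theorem \cite{By} on the image of that
semigroup. The zero mode is quoted from the case of the torus. The later work
\cite{DT} on other nilmanifolds follows the same route.

We use none of these results. Our proof rests on one identity
(Proposition \ref{key}): on each mode, the transform at time $2t$ is adjoint
to the restriction from the Bergman space to the real points. Isometry at time
$t$ then follows from the semigroup law, and surjectivity from the fact that
an entire function is determined by its real values. To prove the identity we
need only the mean value property, the total mass of one Gaussian, and a
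change of fundamental domain. All modes, including the zero mode, are treated
at once.

The individual ideas have a history. Obtaining a Segal--Bargmann transform from
the adjoint of a restriction map is the restriction principle of \'Olafsson and
{\O}rsted \cite{OO}; see also \cite{HZ, So}. Deriving a reproducing formula
from mean values and translations is the classical argument for the Fock space
\cite[Sect.~4]{H2}. The weights, the reproducing kernel and the rotation
invariant Gaussian used below all occur in \cite{KTX1}, and an unfolding over
the lattice occurs in \cite[Proposition 4.4]{KTX2}. In \cite{KTX1}, however,
the kernel is known to reproduce the whole Bergman space only after
surjectivity has been proved. Our observation is that the reproducing formula
can be proved first, and directly for quasi-periodic functions, although these
do not belong to the Bergman space of \cite{KTX1}.

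\section{The Heisenberg nilmanifold and its heat kernel transform}

\subsection{Fourier expansion along the center}

For $z=(z_1,z_2)$ and $z'$ in $\C^n\times\C^n=\C^{2n}$ put
$$Jz=(z_2,-z_1),\qquad [z,z']=Jz\cdot z',$$
where the dot product is bilinear. The Heisenberg group
$\HH=\R^{2n}\times\R$ and its complexification $\HH_\C=\C^{2n}\times\C$ have
the law
$$(z,\zeta)(z',\zeta')=\left(z+z',\ \zeta+\zeta'+\tfrac12[z,z']\right).$$
We always write $z=x+iy$, $\zeta=\xi+i\eta$ and $dz=dx\,dy$. Let
$$\Gamma=\Z^{2n}\times\tfrac12\Z,\qquad M=\Gamma\bs\HH,\qquad
Q=[0,1)^{2n},\qquad \Lambda=4\pi\Z .$$
We give $M$ the Lebesgue measure of the fundamental domain
$Q\times[0,\frac12)$.

Fix $\lambda\in\Lambda$; it will often be dropped from the notation. For
$a\in\R^{2n}$ the twisted translate of a function $G$ on $\R^{2n}$ or
$\C^{2n}$ is
$$\tau_aG(z)=e^{\frac{i\lambda}{2}[a,z]}\,G(z-a).$$
One has
\begin{equation}\label{comp}
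\tau_a\tau_b=e^{\frac{i\lambda}{2}[a,b]}\,\tau_{a+b}.
\end{equation}
Call $G$ \emph{quasi-periodic} if $\tau_mG=G$ for all $m\in\Z^{2n}$. This says
exactly that $e^{-i\lambda\zeta}G(z)$ is left $\Gamma$-invariant. Let
$\CH^\lambda\simeq L^2(Q)$ be the Hilbert space of quasi-periodic functions on
$\R^{2n}$ which are square integrable over $Q$. Fourier series in $\xi$ give,
for $f\in L^2(M)$,
\begin{equation}\label{fourier}
f(x,\xi)=\sum_{\lambda\in\Lambda}e^{-i\lambda\xi}f_\lambda(x),\qquad
f_\lambda\in\CH^\lambda,\qquad
\|f\|^2=\tfrac12\sum_{\lambda\in\Lambda}\|f_\lambda\|^2 .
\end{equation}

\subsection{The transform on a single mode}

Let $\Delta$ be the standard left-invariant Laplacian on $\HH$ and $k_t$ its
heat kernel. We take two classical facts as given. First,
$f\mapsto f*k_t$ is the semigroup $e^{t\Delta}$ of the non-positive
self-adjoint operator $\Delta$ on $L^2(M)$. Second (see for instance
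\cite[Sects.~2.2 and 4.1]{KTX1}),
\begin{equation}\label{heat}
\int_\R k_t(x,\xi)e^{i\lambda\xi}\,d\xi=e^{-t\lambda^2}p_t^\lambda(x),
\qquad p_t^\lambda(z)=c_t\,e^{-\alpha_t\,z\cdot z},
\end{equation}
where
$$c_t=\left(\frac{\lambda}{4\pi\sinh\lambda t}\right)^n,\qquad
\alpha_t=\frac{\lambda}{4}\coth\lambda t>\frac{|\lambda|}{4}.$$
At $\lambda=0$ such expressions stand for their limits.

For $g\in\CH^\lambda$ define the twisted convolution
\begin{equation}\label{defS}
S_tg(z)=S_t^\lambda g(z)=\int_{\R^{2n}}g(a)\,\tau_ap_t(z)\,da
\qquad(z\in\C^{2n}).
\end{equation}
If $|z|\le R$, then
$$|\tau_ap_t(z)|
=c_t\,e^{\alpha_t(|y|^2-|x-a|^2)-\frac\lambda2[a,y]}
\le c_t\,e^{\alpha_t(9R^2-|a|^2/2)} .$$
Moreover $c_t\le(4\pi t)^{-n}$, $1\le4t\alpha_t\le1+t|\lambda|$, and $|g|$ is
periodic. Hence $S_tg$ is entire, and with $C=C(n,t,R)$,
\begin{equation}\label{bound}
\sup_{|z|\le R}|S_tg(z)|\le Ce^{C|\lambda|}\|g\| .
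\end{equation}

By the group law and (\ref{heat}),
\begin{align*}
(e^{-i\lambda\xi}g)*k_t(x,\xi)
&=\int_\HH e^{-i\lambda s}g(a)\,
k_t\left(x-a,\ \xi-s-\tfrac12[a,x]\right)ds\,da\\
&=e^{-t\lambda^2-i\lambda\xi}\,S_tg(x).
\end{align*}
Thus the heat kernel transform, that is, the holomorphic continuation of
$f*k_t$, is
\begin{equation}\label{defT}
T_tf(z,\zeta)=\sum_{\lambda\in\Lambda}
e^{-t\lambda^2-i\lambda\zeta}\,S_t^\lambda f_\lambda(z).
\end{equation}
The series converges locally uniformly by (\ref{bound}).

Write $P_tg$ for the restriction of $S_tg$ to $\R^{2n}$. We have just seen
that $e^{-t\lambda^2}P_t$ is the action of $e^{t\Delta}$ on the summand
$\CH^\lambda$ of $L^2(M)$. So $P_t$ is a bounded, self-adjoint, injective
operator on $\CH^\lambda$, and $P_t^2=P_{2t}$. In particular $P_t$ has dense
range. By analytic continuation from $\R^{2n}$, the function $S_tg$ is
quasi-periodic and
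\begin{equation}\label{semi}
S_tP_t=S_{2t}.
\end{equation}

\section{Determination of the image}

\subsection{A reproducing formula}\label{sec-rep}

Put $D=Q+i\R^{2n}$ and
$$W(z)=W_t^\lambda(z)=4^n\,e^{\lambda[x,y]}\,p_{2t}^\lambda(2y).$$
Since $|e^{\frac{i\lambda}2[a,z]}|^2\,W(z)=W(z-a)$, any two functions $F,G$
satisfy
\begin{equation}\label{cov}
\left(\tau_aF\;\overline{\tau_aG}\;W\right)(z)
=\left(F\,\overline{G}\,W\right)(z-a)\qquad(a\in\R^{2n}).
\end{equation}
Let $\CB^\lambda$ be the space of quasi-periodic entire functions $F$ on
$\C^{2n}$ with
$$\|F\|^2=\int_D|F(z)|^2\,W(z)\,dz<\infty .$$
The integrand is $\Z^{2n}$-periodic by (\ref{cov}), and $W$ is positive and
continuous. So convergence in norm implies locally uniform convergence, and
$\CB^\lambda$ is a Hilbert space.

For $\lambda=-4\pi k$, the spaces $e^{-i\lambda\xi}\CH^\lambda$ and
$\CB^\lambda$ are the spaces $\CH_k$ and $\CB^{4\pi k}_{t,\Gamma}$ of
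\cite{KTX2}. We have normalized the weight with the factor $4^n$, as in
\cite{KTX1}.

In this subsection $p$, $c$, $\alpha$ stand for $p_{2t}$, $c_{2t}$,
$\alpha_{2t}$. Everything depends on the function
\begin{equation}\label{rho}
\rho(z)=|p(z)|^2\,W(z)=4^nc^3\,e^{-2\alpha|z|^2+\lambda[x,y]} .
\end{equation}
It is invariant under $z\mapsto e^{i\theta}z$, because
$[x,y]=\frac i2[z,\bar z]$. Since $4\alpha>|\lambda|$, we have
$\rho(z)^{1/2}\le Ce^{-\varepsilon|z|^2}$ for some $\varepsilon>0$. Finally,
the exponent in (\ref{rho}) equals
$-2\alpha|y-\frac{\lambda}{4\alpha}Jx|^2
-(2\alpha-\frac{\lambda^2}{8\alpha})|x|^2$, and
$16\alpha^2-\lambda^2=(\lambda/\sinh2\lambda t)^2$. Therefore
\begin{equation}\label{mass}
\int_{\C^{2n}}\rho\,dz=\frac{(4\pi)^{2n}\,c^3}{(16\alpha^2-\lambda^2)^n}
=c=p(0).
\end{equation}

\begin{lem}\label{rep}
For $F\in\CB^\lambda$ and $a\in\R^{2n}$,
$$\int_{\C^{2n}}F\;\overline{\tau_ap}\;W\,dz=F(a).$$
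\end{lem}

\begin{proof}
By (\ref{cov}) the integrand has modulus
$|F(z)|W(z)^{1/2}\cdot\rho(z-a)^{1/2}$. The first factor is periodic and lies
in $L^2(D)$, so its integrals over unit cubes are bounded. The second has
Gaussian decay. Hence the integral converges absolutely.

The function $H=(\tau_{-a}F)/p$ is entire, and by (\ref{cov}) the integral
equals $\int H\rho\,dz$. The rotation invariance of $\rho$, the mean value
property and (\ref{mass}) give
$$\int H\rho\,dz
=\int\left(\frac1{2\pi}\int_0^{2\pi}H(e^{i\theta}z)\,d\theta\right)
\rho(z)\,dz=H(0)\,p(0)=F(a).\eqno\qedhere$$
\end{proof}

\begin{prop}\label{key}
Let $g\in\CH^\lambda$. Then $S_{2t}g\in\CB^\lambda$, and
\begin{equation}\label{adj}
\la F,S_{2t}g\ra=\int_QF(a)\,\overline{g(a)}\,da\qquad(F\in\CB^\lambda).
\end{equation}
\end{prop}

\begin{proof}
We have
$$W(z)^{1/2}\int_{\R^{2n}}|g(a)\,\tau_ap(z)|\,da
\le Ce^{-\varepsilon|y|^2}\int_{\R^{2n}}|g(x-b)|\,e^{-\varepsilon|b|^2}\,db .$$
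As $|g|$ is periodic, the right side lies in $L^2(D)$ by Minkowski's
inequality. It follows that $S_{2t}g\in\CB^\lambda$ and, by Cauchy--Schwarz,
that
$$\Psi(z,a)=F(z)\,\overline{g(a)\,\tau_ap(z)}\,W(z)$$
is integrable over $D\times\R^{2n}$. Its integral is $\la F,S_{2t}g\ra$.

Let $m\in\Z^{2n}$. Then $g(a+m)=e^{\frac{i\lambda}2[m,a]}g(a)$, so
$g(a+m)\,\tau_{a+m}p=g(a)\,\tau_m\tau_ap$ by (\ref{comp}). Together with
$F=\tau_mF$ and (\ref{cov}), this yields
$$\Psi(z+m,a+m)=\Psi(z,a).$$
Both $D\times\R^{2n}$ and $\C^{2n}\times Q$ are fundamental domains for this
diagonal action of $\Z^{2n}$. We may therefore integrate $\Psi$ over
$\C^{2n}\times Q$ instead, and Lemma \ref{rep} gives (\ref{adj}).
\end{proof}

\subsection{The image of a single mode}

We can now prove the main theorem, \cite[Theorem 4.7]{KTX2}, together with the
case $\lambda=0$, which is \cite[Theorem 4.1]{KTX2}.

\begin{thm}\label{main}
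For every $\lambda\in\Lambda$ the map $S_t^\lambda:\CH^\lambda\to\CB^\lambda$
is an isometric isomorphism.
\end{thm}

\begin{proof}
Let $g\in\CH^\lambda$. By (\ref{semi}), and (\ref{adj}) with $F=S_{2t}g$,
$$\|S_tP_tg\|^2=\la S_{2t}g,S_{2t}g\ra=\la P_{2t}g,g\ra=\|P_tg\|^2 .$$
So $S_t$ maps the dense subspace $P_t\CH^\lambda$ isometrically into
$\CB^\lambda$. The isometric extension to $\CH^\lambda$ is $S_t$ itself, by
(\ref{bound}) and the continuity of point evaluations on $\CB^\lambda$. Its
range is closed and contains every $S_{2t}g$. If $F\in\CB^\lambda$ is
orthogonal to this range, then $F$ vanishes on $Q$ by (\ref{adj}). As $F$ is
entire, $F=0$.
\end{proof}

The more precise statement \cite[Theorem 4.8]{KTX2}, from which the main
theorem is deduced there, is now a corollary. Let $\lambda=-4\pi k\ne0$ and
$j\in\Z^n$. The Weil--Brezin transform of $\varphi\in L^2(\R^n)$, taken at
$\xi=0$, is
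$$V_{k,j}\varphi(x_1,x_2)=e^{2\pi i(j+kx_2)\cdot x_1}
\sum_{m\in\Z^n}e^{4\pi ik\,m\cdot x_1}\varphi(x_2+m).$$

\begin{cor}
The functions $S_tV_{k,j}\varphi$, $\varphi\in L^2(\R^n)$, are exactly the
$F\in\CB^\lambda$ which satisfy
\begin{equation}\label{eig}
F\left(z_1+\tfrac{m}{2k},z_2\right)=e^{\pi i\,m\cdot(z_2+j/k)}F(z_1,z_2)
\qquad(m\in\Z^n).
\end{equation}
\end{cor}

\begin{proof}
Condition (\ref{eig}) reads $\tau_bF=e^{\pi i\,m\cdot j/k}F$ with
$b=(-\frac m{2k},0)$. By (\ref{comp}) and (\ref{defS}), $\tau_b$ preserves
$\CH^\lambda$ and commutes with $S_t$. By Theorem \ref{main} it thus suffices
to show that the solutions of (\ref{eig}) in $\CH^\lambda$ are the functions
$V_{k,j}\varphi$. A locally square integrable $g$ solves (\ref{eig}) if and
only if $e^{-2\pi i(j+kx_2)\cdot x_1}g$ is $\frac1{2k}\Z^n$-periodic in $x_1$,
that is, has the form $\sum_m e^{4\pi ik\,m\cdot x_1}\varphi_m(x_2)$. Such a
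$g$ is fixed by $\tau_{(l,0)}$ for all $l\in\Z^n$. It is fixed by all
$\tau_{(0,l)}$ if and only if $\varphi_m=\varphi_0(\cdot+m)$ for all $m$. In
that case $\|g\|_{L^2(Q)}=\|\varphi_0\|_{L^2(\R^n)}$ and
$g=V_{k,j}\varphi_0$.
\end{proof}

\subsection{The image of $L^2(M)$}

It remains to sum over the modes. Here we follow the plan of
\cite{KTX1, KTX2} and supply all the steps. Every $F\in\CO(\Gamma\bs\HH_\C)$
has a unique expansion
$$F(z,\zeta)=\sum_{\lambda\in\Lambda}e^{-i\lambda\zeta}F_\lambda(z),$$
in which $F_\lambda$ is entire and quasi-periodic for the parameter $\lambda$.
Theorem \ref{main}, (\ref{fourier}) and (\ref{defT}) give
\cite[Theorem 4.12]{KTX2} at once.

\begin{thm}\label{sum}
A function $F\in\CO(\Gamma\bs\HH_\C)$ has the form $T_tf$ with $f\in L^2(M)$
if and only if
\begin{equation}\label{norm}
\frac12\sum_{\lambda\in\Lambda}e^{2t\lambda^2}
\int_D|F_\lambda|^2\,W_t^\lambda\,dz<\infty .
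\end{equation}
In that case the left side equals $\|f\|^2$.
\end{thm}

Next we combine the modes in
$\Lambda^\pm=\{\lambda\in\Lambda:\pm\lambda>0\}$ into one Bergman space. Its
weight is specified in \cite{KTX2} by the identity (\ref{laplace}) below, and
the construction by an integral over $\lambda$ comes from
\cite[Sect.~6]{KTX1}.

\begin{lem}\label{weights}
There are continuous real functions $W_t^\pm(z,\eta)$ such that, whenever
$\pm\lambda>0$, the function $e^{2\lambda\eta}W_t^\pm$ is integrable over
$B\times\R$ for every bounded measurable $B\subset\C^{2n}$, and
\begin{equation}\label{laplace}
\int_\R e^{2\lambda\eta}\,W_t^\pm(z,\eta)\,d\eta
=e^{2t\lambda^2}W_t^\lambda(z).
\end{equation}
Each of them takes both signs.
\end{lem}

\begin{proof}
The right side of (\ref{laplace}) continues to the function
$$\Phi(z,\mu)=e^{2t\mu^2}\left(\frac{\mu}{\pi\sinh2t\mu}\right)^n
e^{\mu[x,y]-\mu\coth(2t\mu)|y|^2},$$
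which is holomorphic in $\mu=\sigma+is$ for $\sigma\neq0$. Let $z$ be bounded
and let $\sigma$ range over a compact subset of $\R\setminus\{0\}$. Then
$\coth2t\mu$ and $1/\sinh2t\mu$ are bounded, so $|\Phi|\le Ce^{-ts^2}$. By
Cauchy's theorem,
$$W_t^\pm(z,\eta)=\frac1\pi\int_\R
\Phi(z,\sigma+is)\,e^{-2\eta(\sigma+is)}\,ds\qquad(\pm\sigma>0)$$
depends only on the sign of $\sigma$. It is continuous, and it is real because
$\Phi(z,\bar\mu)=\overline{\Phi(z,\mu)}$. The choices $\sigma=\lambda/2$ and
$\sigma=3\lambda/2$ show that
$e^{2\lambda\eta}|W_t^\pm|\le Ce^{-|\lambda\eta|}$ for bounded $z$. Fourier
inversion with $\sigma=\lambda$ now gives
$$\int_\R e^{2(\lambda+is)\eta}\,W_t^\pm(z,\eta)\,d\eta=\Phi(z,\lambda+is).$$
For $s=0$ this is (\ref{laplace}), so $W_t^\pm$ is somewhere positive. If it
were nowhere negative, we would have $|\Phi(0,\lambda+is)|\le\Phi(0,\lambda)$.
This fails for $s=\pi/(2t)$ as $\lambda\to0$, since the left side tends to
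infinity and the right side stays bounded.
\end{proof}

For $r=1,2,\dots$ put
$$D_r=\{z\in D:|y_1|\le r,\ |y_2|\le r\},\qquad
K_r=D_r\times\{\zeta\in\C:0\le\xi<\tfrac12\}.$$
Let $\CV_t^\pm$ be the set of $F\in\CO(\Gamma\bs\HH_\C)$ such that
\begin{enumerate}
\item[(i)] $F_\lambda=0$ for $\lambda\notin\Lambda^\pm$, and
$\sum_\lambda e^{2t\lambda^2}|F_\lambda(z)|^2<\infty$ for each $z$;
\item[(ii)] $|F|^2\,W_t^\pm$ is Lebesgue integrable over each $K_r$;
\item[(iii)] $\|F\|_\pm^2=\lim_{r\to\infty}\int_{K_r}|F|^2\,W_t^\pm$ exists and
is finite.
\end{enumerate}
Condition (i) says that $F(z,\cdot)$ is the heat kernel transform of a function
in $L^2(\R/\frac12\Z)$ with frequencies $\lambda\in\Lambda^\pm$. So these are
the spaces of \cite{KTX2}, up to a constant factor in the norm. Put
$\CB_t^0=\CB^0$, viewed as a space of functions independent of $\zeta$, with
squared norm $\frac12\|F\|^2$. The last result is \cite[Theorem 4.13]{KTX2}.

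\begin{thm}
The spaces $(\CV_t^\pm,\|\cdot\|_\pm)$ are pre-Hilbert spaces. Their
completions $\CB_t^\pm$ are realized in $\CO(\Gamma\bs\HH_\C)$, and
$$T_t:L^2(M)\to\CB_t^-\oplus\CB_t^0\oplus\CB_t^+$$
is an isometric isomorphism.
\end{thm}

\begin{proof}
Let $L^2_\pm(M)$ be the closed span of the modes with $\lambda\in\Lambda^\pm$.
Suppose that $F$ satisfies (i) and (ii). Parseval's formula in $\xi$ and
(\ref{laplace}) give
\begin{align*}
\int_{K_r}|F|^2\,W_t^\pm
&=\frac12\int_{D_r}\int_\R\sum_{\lambda\in\Lambda^\pm}
|F_\lambda(z)|^2e^{2\lambda\eta}\,W_t^\pm(z,\eta)\,d\eta\,dz\\
&=\frac12\sum_{\lambda\in\Lambda^\pm}e^{2t\lambda^2}
\int_{D_r}|F_\lambda|^2\,W_t^\lambda\,dz .
\end{align*}
Fubini's theorem applies because, by (ii), the first line is finite with
$|W_t^\pm|$ in place of $W_t^\pm$. As $r\to\infty$, the last expression
increases to the left side of (\ref{norm}). By Theorem \ref{sum}, condition
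(iii) therefore holds if and only if $F=T_tf$ with $f\in L^2_\pm(M)$, and then
$\|F\|_\pm=\|f\|$.

Since (i) and (ii) are linear conditions, $\CV_t^\pm$ is the isometric image
under $T_t$ of a linear subspace of $L^2_\pm(M)$. This subspace is dense: if
$f\in L^2_\pm(M)$ has only finitely many nonzero modes, then $T_tf$ satisfies
(i) trivially and (ii) by Lemma \ref{weights}. Hence
$\CB_t^\pm=T_t(L^2_\pm(M))$. The remaining summand is the case $\lambda=0$ of
Theorem \ref{main}.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{main} and \ref{sum} do not use the compactness of
$M$. Let $\Gamma<\HH$ be any discrete subgroup which meets the center in
$\beta\Z$, $\beta>0$. Its projection $L\subset\R^{2n}$ is discrete. Take
$\Lambda=(2\pi/\beta)\Z$ and let $Q$ be a fundamental domain for $L$.
Quasi-periodicity now reads $\tau_mG=\chi(m)G$ for $m\in L$, with
$|\chi(m)|=1$, and these factors cancel in the function $\Psi$ of
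Proposition \ref{key}. So both theorems hold for $\Gamma$, surjectivity
included; compare \cite[Remark 4.9]{KTX2}. The case $L=0$ is the theorem on
twisted Bergman spaces in \cite[Sect.~4]{KTX1}.
\end{rem}

\end{document}
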